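\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\esp}[1]{\mathbb{E}\!\left[#1\right]}
\newcommand{\norm}[1]{\left\lvert #1\right\rvert}
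\newcommand{\Norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\prsc}[2]{\left\langle #1\,,#2\right\rangle}
\newcommand{\rmes}[1]{\lvert\mathrm{d}V_{#1}\rvert}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\KR}{KR}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Vol}{Vol}

\title{A short proof of the variance asymptotics\\ for random real algebraic submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
On a real projective manifold of dimension $n$, consider the real zero set of a Gaussian real holomorphic section of $\E\otimes\LL^d$, with $\LL$ positive and $\E$ of rank $r$. Letendre found the asymptotic, of order $d^{r-\frac n2}$, for the covariances of its linear statistics when $r<n$. Letendre and Puchol then sharpened the error term and treated $r=n$. We give a short proof of both variance asymptotics, with slightly smaller error terms. The analysis of the singularity of the Kac--Rice density along the diagonal is replaced by a comparison of Gaussian densities and one cubic interpolation.
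\end{abstract}

\section{Introduction}

\paragraph*{Framework.}

We work in the setting of \cite{Let2019}. The data are a complex projective manifold $\X$ of dimension $n\geq1$, a holomorphic Hermitian line bundle $(\LL,h_\LL)$ and a holomorphic Hermitian vector bundle $(\E,h_\E)$ of rank $r\in\{1,\dots,n\}$. All three carry real structures, compatible with one another and with the metrics, and the real locus $M$ of $\X$ is non-empty. The curvature form $\omega=\frac1{2i}\partial\bar\partial\ln h_\LL(\zeta,\zeta)$, where $\zeta$ is a local holomorphic frame, is assumed to be K\"ahler. Distances and volumes refer to the associated Riemannian metric, and $\rmes{M}$ is the Riemannian measure of $M$.

The space $\R H^0(\X,\E\otimes\LL^d)$ of real holomorphic sections is Euclidean for the $L^2$ product over $\X$. Pick a standard Gaussian vector $s_d$ in it. When $d$ is large, $Z_d=s_d^{-1}(0)\cap M$ is almost surely a submanifold of codimension $r$. We write $\rmes{d}$ for its Riemannian measure, which is the counting measure if $r=n$. The \emph{linear statistics} of $Z_d$ are the random variables $\prsc{\rmes{d}}{\phi}=\int_{Z_d}\phi\,\rmes{d}$, with $\phi\in\mathcal C^0(M)$. By \cite{Let2016}, their expectations have leading term $d^{\frac r2}\mu\int_M\phi\,\rmes{M}$, where
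\[
\mu=\frac{\Vol(\Sph^{n-r})}{\Vol(\Sph^n)}
\]
and $\Sph^m$ is the unit sphere of $\R^{m+1}$.

\paragraph*{Statement of the result.}

Our subject is the bilinear form
\[
\Var(\rmes{d})(\phi_1,\phi_2)=\Cov\bigl(\prsc{\rmes{d}}{\phi_1},\prsc{\rmes{d}}{\phi_2}\bigr).
\]
The \emph{continuity modulus} $\varpi_\phi(\epsilon)$ is the supremum of $\norm{\phi(x)-\phi(y)}$ over pairs of points at geodesic distance at most $\epsilon$ in $M$. The \emph{Jacobian} of a linear map $L$ between Euclidean spaces is $\Jac(L)=\sqrt{\det(LL^*)}$.

\begin{dfn}
\label{def XY}
For $t>0$, let $(X(t),Y(t))$ be a centered Gaussian pair of real $r\times n$ matrices such that the $rn$ pairs $(X_{ij}(t),Y_{ij}(t))$ are independent, with variance matrix
\[
\begin{pmatrix}
1-\frac{te^{-t}}{1-e^{-t}} & e^{-\frac t2}\left(1-\frac{t}{1-e^{-t}}\right)\\
e^{-\frac t2}\left(1-\frac{t}{1-e^{-t}}\right) & 1-\frac{te^{-t}}{1-e^{-t}}
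\end{pmatrix}
\text{ for } j=1,\qquad
\begin{pmatrix}1&e^{-\frac t2}\\ e^{-\frac t2}&1\end{pmatrix}
\text{ for } j\geq2.
\]
\end{dfn}

\begin{thm}
\label{thm main}
In the above setting, with $1\leq r\leq n$, the integral
\[
\mathcal I_{n,r}=\frac12\int_0^{+\infty}\left(\frac{\esp{\Jac(X(t))\Jac(Y(t))}}{(1-e^{-t})^{\frac r2}}-(2\pi)^r\mu^2\right)t^{\frac{n-2}2}\dx t
\]
converges absolutely. There is an integer $N_0$ such that, as $d\to+\infty$, for all $\phi_1,\phi_2\in\mathcal C^0(M)$,
\begin{multline}
\label{eq main}
d^{\frac n2-r}\Var(\rmes{d})(\phi_1,\phi_2)=\left(\frac{\Vol(\Sph^{n-1})}{(2\pi)^r}\mathcal I_{n,r}+\delta_{rn}\,\mu\right)\int_M\phi_1\phi_2\,\rmes{M}\\
+\Norm{\phi_1}_\infty\Norm{\phi_2}_\infty O\!\left(\frac{(\ln d)^{N_0}}d\right)+\Norm{\phi_1}_\infty\varpi_{\phi_2}\bigl(d^{-\frac12}\bigr)\,O(1).
\end{multline}
Here $\delta_{rn}$ is the Kronecker symbol, and both $O$ terms are uniform in $(\phi_1,\phi_2)$.
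\end{thm}

\begin{rem}
The main result of Letendre \cite[thm.~1.6]{Let2019} is \eqref{eq main} for $r<n$, with $(\ln d)^{N_0}/d$ replaced by $d^{-\alpha}$ and $\varpi_{\phi_2}(d^{-\frac12})$ replaced by $\varpi_{\phi_2}(C_\beta d^{-\beta})$, where
\[
0<\alpha<\frac{n-r}{2(2r+1)(2n+1)}\qquad\text{and}\qquad 0<\beta<\frac12 .
\]
Letendre and Puchol \cite[thm.~1.6]{LP2019} allow $r\leq n$ and $0<\alpha<1$. Theorem~\ref{thm main} implies both statements, with $C_\beta=1$. The positivity of the leading constant is a separate theorem of \cite{LP2019}, which we do not reprove.
\end{rem}

\paragraph*{The Kostlan--Shub--Smale polynomials.}

The basic example is $\X=\C\mathbb P^n$, with $\LL=\mathcal O(1)$ carrying its usual metric and $\E$ trivial. Then $Z_d\subset\R\mathbb P^n$ is cut out by $r$ independent copies of $\sum_{\norm\nu=d}a_\nu\binom d\nu^{1/2}X_0^{\nu_0}\cdots X_n^{\nu_n}$, where the $a_\nu$ are independent standard Gaussian variables.

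\paragraph*{Related works.}

For these polynomials, the asymptotic variance of the number of roots is due to Dalmao \cite{Dal2015} when $r=n=1$, and to Armentano, Aza\"is, Dalmao and Le\'on \cite{AADL2018} when $r=n\geq2$. Variances of complex zero sets had been studied by Shiffman and Zelditch \cite{SZ2008}.

In the general real setting, both earlier proofs integrate a two-point Kac--Rice density, and most of their length goes into its singularity on the diagonal. In \cite{Let2019}, a very thin neighborhood of the diagonal is removed, and outside of it every error is tracked through the small eigenvalues of a conditional variance. The clearer proof of \cite{LP2019} shows that the rescaled density converges uniformly up to the diagonal. It rests on estimates for three variance operators: that of the values, that of the $1$-jets, and the conditional variance of the derivatives. These require a detailed study of the three limit operators and two appendices of computations. More recently, Ancona, Gass, Letendre and Stecconi \cite{AGLS2025} obtained asymptotics for the cumulants of every order, for Gaussian fields with a stationary scaling limit. Their statements give limits, without the error terms considered here.

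Our two tools have precedents. Comparing Kac--Rice densities through inequalities between variance operators is an idea of Nazarov and Sodin \cite[sect.~2]{NS2012}, who used it for zeros of Gaussian analytic functions of one variable. Lemma~\ref{lem comparison} is their argument, and Lemma~\ref{lem interpolation} is a real counterpart of their lower bound on the variance of a linear functional. Polynomial interpolation was used near the diagonal by Gass and Stecconi \cite{GS2024}, by Ancona and Letendre \cite{AL2025}, and in \cite{AGLS2025}. From \cite{Let2019} we keep the choice of trivialization and the splitting of $M^2$ at distance of order $\ln d/\sqrt d$. Finally, Corollary~\ref{cor relative}, applied to $s_d$, is essentially the estimate of \cite{LP2019} on the variance of the $1$-jets. Our contribution is a short proof of this one estimate, and the remark that it is the only one needed.

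\paragraph*{About the proof.}

The two-point density is the integral of a non-negative homogeneous function against the Gaussian density of the $1$-jets at two points. Therefore, if the variance of these jets changes by a factor $1+O(\epsilon)$ in the sense of quadratic forms, so does the two-point density, \emph{however close to singular the variance is}.

Let $F$ be the scaling limit of $s_d$, and let $\ell$ be a linear combination of values and first derivatives at two points. We need to see that a perturbation of size $\epsilon$ of the covariance kernel changes $\Var\ell(F)$ by $O(\epsilon\Var\ell(F))$. Now $\ell$ does not distinguish a function from its cubic Hermite interpolant, and the series defining $F$ contains every monomial of degree at most $3$ with an independent coefficient. Hence the norm of $\ell$ as a functional on $\mathcal C^3$ is bounded by a constant times the standard deviation of $\ell(F)$. It remains to use this bound once in each variable of the kernel.

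In this way we never compute a conditional variance for $s_d$, nor any eigenvalue, and no neighborhood of the diagonal is removed. The non-degeneracy at pairs of points comes out of the same bound. We quote three results, on which the earlier proofs also rely: the Kac--Rice formula for an expectation (Theorem~\ref{thm KR}) and two estimates for the Bergman kernel (Theorems~\ref{thm near} and~\ref{thm far}). No result of \cite{Let2016,Let2019,LP2019} is used.

\paragraph*{Outline of the paper.}

Section~\ref{sec setting} identifies the covariance of $s_d$ with the Bergman kernel. Section~\ref{sec Bergman} states the known estimates for this kernel and rescales them. Theorem~\ref{thm main} is proved in Section~\ref{sec proof}.

\section{Random real algebraic submanifolds}
\label{sec setting}

Throughout, $d$ is large. Constants, whether written $C$ or implied by $O(\cdot)$, may change from line to line and depend only on $\X$, $\E$, $\LL$ and their metrics.

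\subsection{General setting}

Let $c$ and $c_d$ be the real structures of $\X$ and $\E\otimes\LL^d$. A section $s$ is real if it is fixed by the involution $s\mapsto c_d\circ s\circ c$. The fixed points of $c_d$ form a Euclidean bundle $V_d\to M$ of rank $r$. Since $h_\L$ is real, $c^\star\omega=-\omega$ and $c$ is an isometry. Fix $R>0$ smaller than the injectivity radius of $\X$. We need three facts.

\begin{itemize}
\item[(a)] For $x\in M$ we have $c\circ\exp_x=\exp_x\circ\,d_xc$. So $\exp_x$ maps the ball of radius $R$ in $T_xM$ diffeomorphically onto $\{y\in M\mid\dist_\X(x,y)<R\}$, and it is the exponential map of $M$ on this ball.
\item[(b)] The form $\omega$ vanishes on $T_xM$, so the Hermitian product of $T_x\X$ is real on $T_xM$.
\item[(c)] The involution $s\mapsto c_d\circ s\circ c$ preserves norms and local holomorphic sections. By uniqueness, it preserves the Chern connection $\nabla$ of $\E\otimes\LL^d$. So $\nabla$ restricts to a metric connection on $V_d$.
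\end{itemize}

\subsection{The correlation kernel}

Every holomorphic section is uniquely of the form $s+is'$ with $s,s'$ real, and the Hermitian $L^2$ product of two real sections is real. So an orthonormal basis $(s_{k,d})_k$ of $\R H^0(\X,\E\otimes\LL^d)$ is also a unitary basis of $H^0(\X,\E\otimes\LL^d)$. It follows that
\begin{equation}
\label{eq kernel}
\esp{s_d(x)\otimes s_d(y)^*}=\sum_k s_{k,d}(x)\otimes s_{k,d}(y)^*=E_d(x,y),
\end{equation}
where $E_d$ is the \emph{Bergman kernel}, the kernel of the orthogonal projection onto holomorphic sections. We normalize the field and its $1$-jet at $x\in M$ by setting
\[
f=\left(\frac\pi d\right)^{\frac n2}s_d\vert_M,\qquad j_x=\left(f(x),\,d^{-\frac12}\nabla_xf\right).
\]
Thus $f$ is a Gaussian section of $V_d$ whose zero set is $Z_d$.

\section{Estimates for the Bergman kernel}
\label{sec Bergman}

\subsection{Near-diagonal and far off-diagonal estimates}

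Given $x\in\X$, the \emph{normal trivialization} about $x$ consists of the chart $\exp_x$ and of the identification of the fibers of $\E\otimes\LL^d$ with the fiber at $x$ by parallel transport along radial geodesics. Let $\kappa$ be the density of the Riemannian measure of $\X$ in this chart. We have $\kappa(0)=1$ and $D_0\kappa=0$, and the derivatives of $\kappa$ are bounded uniformly in $x$.

\begin{thm}[Dai--Liu--Ma]
\label{thm near}
If $R$ is small enough, there is an integer $N\geq2$ with the following property. In the normal trivialization about any $x$, for $0\leq k\leq6$ and $v,v'\in T_x\X$ of norm less than $R$,
\[
\Norm{D^k_{(v,v')}\!\left(\frac{\pi^n}{d^n}E_d(v,v')-\frac{e^{-\frac d2\left(\norm v^2+\norm{v'}^2-2\prsc v{v'}\right)}}{\sqrt{\kappa(v)\kappa(v')}}\Id\right)}
\leq Cd^{\frac k2-1}\left(1+\sqrt d\,(\norm v+\norm{v'})\right)^N.
\]
\end{thm}

This is the expansion of \cite[thm.~4.18$'$]{DLM2006} and \cite[thm.~4.2.1]{MM2007}, truncated after its second term, which is zero by \cite[prop.~3]{MM2013}. These references use the K\"ahler form $\omega/\pi$. The next estimate is \cite[thm.~0.1]{MM2015}.

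\begin{thm}[Ma--Marinescu]
\label{thm far}
There is $c_0>0$ such that, for $d$ large, $0\leq k\leq2$ and $x,y\in\X$, the covariant derivatives of order $k$ of $E_d$ at $(x,y)$ have norm at most $Cd^{n+\frac k2}e^{-c_0\sqrt d\dist_\X(x,y)}$.
\end{thm}

\subsection{Rescaling on the real locus}

We set
\[
\epsilon_d=\frac{(\ln d)^N}d,\qquad B_d=\left\{w\in\R^n\ \middle|\ \norm w<\frac{n+2}{2c_0}\ln d\right\},\qquad K(w,w')=e^{-\frac12\norm{w-w'}^2}I_r.
\]
Let $x\in M$, and use orthonormal bases to identify $T_xM$ with $\R^n$ and $(V_d)_x$ with $\R^r$. By (a) and (c), the normal trivialization restricts to an isometric trivialization of $V_d$. For $w\in B_d$, let $\psi_x(w)=\exp_x(w/\sqrt d)$, and let $f_x(w)\in\R^r$ be $f(\psi_x(w))$ read in this trivialization. At the point $x$ itself, $\nabla$ is the ordinary differential, so that $j_x=(f_x(0),D_0f_x)$.

\begin{cor}
\label{cor Bergman}
The following hold uniformly in $x,y\in M$.
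\begin{enumerate}
\item[(i)] On $B_d\times B_d$, the derivatives of order $0$ to $6$ of $\esp{f_x(w)f_x(w')^{\mathrm t}}-K(w,w')$ are $O(\epsilon_d)$.
\item[(ii)] If $y\notin\psi_x(B_d)$, then $\Cov(j_x,j_y)=O(d^{-\frac n2-1})$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) Use \eqref{eq kernel} and Theorem~\ref{thm near} with $(v,v')=(w,w')/\sqrt d$. The chain rule cancels the factor $d^{\frac k2}$, and by (b) the exponential becomes $e^{-\frac12\norm{w-w'}^2}$. The factors involving $\kappa$ can be dropped, since $K$ has bounded derivatives and $\kappa(w/\sqrt d)^{-\frac12}-1$ is $O((\ln d)^2/d)$ on $B_d$ together with its derivatives.

(ii) Differentiate \eqref{eq kernel}. Since $\nabla$ is metric, each block of $\Cov(j_x,j_y)$ is $\pi^nd^{-n-\frac k2}$ times a covariant derivative of $E_d$ of order $k\leq2$. By (a), we have $c_0\sqrt d\dist_\X(x,y)\geq(\frac n2+1)\ln d$, and Theorem~\ref{thm far} applies.
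\end{proof}

\section{Proof of Theorem~\ref{thm main}}
\label{sec proof}

\subsection{The Kac--Rice formula}

We write $\gamma_\xi$ for the density of a non-degenerate Gaussian vector $\xi$. The following classical formula can be found in \cite[thm.~4.2]{BSZ2001} or \cite[prop.~6.17]{AL2025}. See also \cite[chap.~6]{AW2009}.

\begin{thm}[Kac--Rice formula]
\label{thm KR}
Let $W$ be a Riemannian manifold, carrying a Euclidean vector bundle of rank at most $\dim W$ with a connection $\nabla$. Let $G$ be a centered Gaussian vector in a finite-dimensional space of smooth sections, with $G(x)$ non-degenerate for every $x$. Then $G$ almost surely vanishes transversally, and the expectation of the Riemannian measure of $G^{-1}(0)$ is the measure on $W$ with density
\[
x\longmapsto\gamma_{G(x)}(0)\,\esp{\Jac(\nabla_xG)\mid G(x)=0}.
\]
\end{thm}

\begin{dfn}
Let $\J=\R^r\times\mathcal M_{rn}(\R)$ be the space of $1$-jets, and let $p\in\{1,2\}$. For a non-degenerate centered Gaussian vector $\xi=(U_i,L_i)_{1\leq i\leq p}$ in $\J^p$, written $\xi=(U,L)$, we set
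\begin{equation}
\label{eq KR}
\KR(\xi)=\gamma_U(0)\,\mathbb E\Bigl[\prod_{i=1}^p\Jac(L_i)\Bigm|U=0\Bigr]=\int_{\mathcal M_{rn}(\R)^p}\prod_{i=1}^p\Jac(L_i)\,\gamma_\xi(0,L)\dx L.
\end{equation}
\end{dfn}

This number is unchanged by orthonormal changes of bases of $\R^n$ and $\R^r$ in each factor. We can therefore define
\[
\rho_d(x)=\KR(j_x)\qquad\text{and}\qquad\rho_d(x,y)=\KR(j_x,j_y)\quad(x\neq y).
\]
Proposition~\ref{prop densities} and Lemma~\ref{lem limit} below show that these Gaussian vectors are non-degenerate and that both functions are integrable. Their proofs do not use formula \eqref{eq variance}, which we derive now.

Apply Theorem~\ref{thm KR} to $f$ on $M$, and to $(x,y)\mapsto(f(x),f(y))$ on the complement of the diagonal in $M^2$. The derivative of the second section is block diagonal, so the two densities are $d^{\frac r2}\rho_d(x)$ and $d^r\rho_d(x,y)$. The diagonal of $Z_d\times Z_d$ has measure zero if $r<n$. If $r=n$, it contributes $\prsc{\rmes{d}}{\phi_1\phi_2}$ to the product of the two linear statistics. Hence
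\begin{multline}
\label{eq variance}
\Var(\rmes{d})(\phi_1,\phi_2)=d^r\int_{M^2}\phi_1(x)\phi_2(y)\bigl(\rho_d(x,y)-\rho_d(x)\rho_d(y)\bigr)\rmes{M}^2\\
+\delta_{rn}\,d^{\frac n2}\int_M\phi_1(x)\phi_2(x)\rho_d(x)\,\rmes{M}.
\end{multline}

\subsection{A comparison principle}

\begin{lem}[compare {\cite[sect.~2]{NS2012}}]
\label{lem comparison}
Let $\xi$ and $\xi'$ be centered Gaussian vectors in $\J^p$, with variances $\Sigma>0$ and $\Sigma'$, and let $m=\dim\J^p=pr(n+1)$. If $0\leq\epsilon<1$ and $(1-\epsilon)\Sigma\leq\Sigma'\leq(1+\epsilon)\Sigma$ as quadratic forms, then $\xi'$ is non-degenerate and
\[
(1-\epsilon)^m\KR(\xi)\leq\KR(\xi')\leq(1-\epsilon)^{-m}\KR(\xi).
\]
This applies in particular if $\Sigma\geq\frac12\Id$ and $\Norm{\Sigma'-\Sigma}\leq\frac\epsilon2$.
\end{lem}

\begin{proof}
With $\lambda=(1-\epsilon)^{-\frac12}$, we have $\lambda^{-2}\Sigma\leq\Sigma'\leq\lambda^2\Sigma$. This condition is symmetric in $\Sigma$ and $\Sigma'$, so it is enough to prove the upper bound. We have $\det\Sigma'\geq\lambda^{-2m}\det\Sigma$ and $(\Sigma')^{-1}\geq\lambda^{-2}\Sigma^{-1}$, whence
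\[
\gamma_{\xi'}(0,L)\leq\lambda^m\gamma_\xi(0,L/\lambda).
\]
Insert this in the integral \eqref{eq KR} and substitute $\lambda L$ for $L$. The measure contributes $\lambda^{prn}$ and the Jacobians contribute $\lambda^{pr}$. Thus $\KR(\xi')\leq\lambda^{2m}\KR(\xi)$.
\end{proof}

\subsection{Properties of the limit distribution}

The centered Gaussian field with covariance $K$ is the \emph{Bargmann--Fock field}
\begin{equation}
\label{eq BF}
F(w)=e^{-\frac12\norm w^2}\sum_{\nu\in\N^n}a_\nu\frac{w^\nu}{\sqrt{\nu!}},
\end{equation}
where the $a_\nu$ are independent standard Gaussian vectors in $\R^r$. This series can be differentiated term by term. The law of $F$ is invariant under isometries of $\R^n$, and its components $F_1,\dots,F_r$ are independent. Setting $q=e^{-\frac12\norm z^2}$ and differentiating $K$, we get
\begin{equation}
\label{eq covariances}
\begin{gathered}
\esp{F_i(0)F_i(z)}=q,\qquad\esp{\partial_jF_i(0)F_i(z)}=qz_j=-\esp{F_i(0)\partial_jF_i(z)},\\
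\esp{\partial_jF_i(0)\partial_kF_i(z)}=q\,(\delta_{jk}-z_jz_k).
\end{gathered}
\end{equation}
In particular, the $1$-jet of $F$ at any point is a standard Gaussian vector.

Let $z\in\R^n\setminus\{0\}$. For a smooth $\R^r$-valued function $u$ defined near the segment $[0,z]$, we write
\[
T_zu=\bigl((u(0),D_0u),(u(z),D_zu)\bigr)\in\J^2,\qquad\Norm u_z=\max_{0\leq k\leq3}\ \max_{w\in[0,z]}\Norm{D^k_wu}.
\]
By \eqref{eq covariances}, the variance $\Sigma(z)$ of $T_zF$ satisfies
\begin{equation}
\label{eq Sigma}
\Sigma(z)=\Id+O\bigl(e^{-\frac14\norm z^2}\bigr).
\end{equation}
It degenerates as $z\to0$, but the constant in the next lemma does not depend on $z$.

\begin{lem}
\label{lem interpolation}
Let $z\neq0$, let $\ell$ be a linear form on $\J^2$ and let $\sigma$ be the standard deviation of $\ell(T_zF)$. Then, for every $u$ as above,
\[
\norm{\ell(T_zu)}\leq C\sigma\Norm u_z,
\]
where $C$ depends only on $n$ and $r$.
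\end{lem}

\begin{proof}
By \eqref{eq Sigma}, there is $\tau_0$ such that $\Sigma(z)\geq\frac12\Id$ when $\norm z\geq\tau_0$. For such $z$ we have $\Norm\ell\leq\sqrt2\,\sigma$, and the result is clear. After a rotation, we may thus assume that $z=\tau e_1$, where $0<\tau\leq\tau_0$ and $e_1$ is the first basis vector.

Let $v(w)=e^{\frac12\norm w^2}u(w)$, so that $\Norm v_z\leq C\Norm u_z$. Let $P_1$ be the polynomial of degree at most $3$ having the same values and first derivatives as $s\mapsto v(se_1)$ at $0$ and $\tau$. For $j\geq2$, let $P_j$ be the affine function having the same values as $s\mapsto\partial_jv(se_1)$ at $0$ and $\tau$. The coefficients of these polynomials in Newton's form are divided differences, of order at most $3$ for $P_1$ and at most $1$ for the others. By the mean value theorem for divided differences, applied to each component, they are bounded by $C\Norm v_z$. Set
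\[
P(w)=P_1(w_1)+\sum_{j=2}^nw_jP_j(w_1)=\sum_{\norm\nu\leq3}p_\nu\frac{w^\nu}{\sqrt{\nu!}}.
\]
Since $\tau\leq\tau_0$, the vectors $p_\nu\in\R^r$ satisfy $\norm{p_\nu}\leq C\Norm u_z$. By construction $T_zP=T_zv$, so that $T_zu=T_z\bigl(e^{-\frac12\norm w^2}P\bigr)$.

The function $e^{-\frac12\norm w^2}P$ is the series \eqref{eq BF} with coefficients $p_\nu$ in place of $a_\nu$. Hence there are deterministic vectors $\ell_\nu\in\R^r$ such that
\[
\ell(T_zF)=\sum_{\nu\in\N^n}\prsc{\ell_\nu}{a_\nu}\qquad\text{and}\qquad\ell(T_zu)=\sum_{\norm\nu\leq3}\prsc{\ell_\nu}{p_\nu}.
\]
The first identity gives $\sigma^2=\sum_\nu\norm{\ell_\nu}^2$. The Cauchy--Schwarz inequality applied to the second one concludes the proof.
\end{proof}

\begin{cor}
\label{cor relative}
Let $z\neq0$. Then $\Sigma(z)>0$. Moreover, let $G$ be a smooth centered Gaussian field near $[0,z]$ with covariance $K+S$, where the derivatives of $S$ of order $0$ to $6$ are bounded by $\epsilon$ on $[0,z]^2$. Then
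\[
(1-C\epsilon)\Sigma(z)\leq\Var(T_zG)\leq(1+C\epsilon)\Sigma(z),
\]
where $C$ depends only on $n$ and $r$.
\end{cor}

\begin{proof}
Let $\ell$ and $\sigma$ be as in Lemma~\ref{lem interpolation}. Every element of $\J^2$ is of the form $T_zu$, so $\sigma=0$ forces $\ell=0$. This means that $\Sigma(z)>0$.

Let $u(w)\in\R^r$ be obtained by applying $\ell\circ T_z$ to each row of $S(w,\cdot)$. By bilinearity of the covariance,
\[
\Var\bigl(\ell(T_zG)\bigr)-\sigma^2=\ell(T_zu).
\]
Lemma~\ref{lem interpolation}, applied to the rows of $\partial_w^\nu S(w,\cdot)$ for $\norm\nu\leq3$, gives $\Norm u_z\leq C\sigma\epsilon$. Applied to $u$, it then gives $\norm{\ell(T_zu)}\leq C\epsilon\sigma^2$. As $\ell$ is arbitrary, this is the claim.
\end{proof}

We now identify the limit densities. Set $\rho(z)=\KR(T_zF)$ and $\D(z)=\rho(z)-\mu^2$.

\begin{lem}
\label{lem limit}
If $\xi$ is a standard Gaussian vector in $\J$, then $\KR(\xi)=\mu$. For $z\neq0$ and $t=\norm z^2$,
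\[
\rho(z)=\frac{\esp{\Jac(X(t))\Jac(Y(t))}}{(2\pi)^r(1-e^{-t})^{\frac r2}}\qquad\text{and}\qquad\norm{\D(z)}\leq C\norm z^{1-n}e^{-\frac15\norm z^2}.
\]
Consequently, $\mathcal I_{n,r}$ converges absolutely and $\int_{\R^n}\D(z)\dx z=(2\pi)^{-r}\Vol(\Sph^{n-1})\,\mathcal I_{n,r}$.
\end{lem}

\begin{proof}
By Gram--Schmidt orthogonalization of the rows, the Jacobian of a standard Gaussian $r\times n$ matrix is a product of independent $\chi_k$ variables, with $n-r<k\leq n$. Since
\[
\esp{\chi_k}=\sqrt2\,\frac{\Gamma(\frac{k+1}2)}{\Gamma(\frac k2)}=\sqrt{2\pi}\,\frac{\Vol(\Sph^{k-1})}{\Vol(\Sph^k)},
\]
its expectation is $(2\pi)^{\frac r2}\mu$. Thus $\KR(\xi)=\mu$.

To compute $\rho(z)$, we may take $z=\sqrt t\,e_1$ and use \eqref{eq covariances} with $q=e^{-\frac t2}$. The density of $(F(0),F(z))$ at $0$ is $(2\pi)^{-r}(1-q^2)^{-\frac r2}$. For $j\geq2$, the pair $(\partial_jF_i(0),\partial_jF_i(z))$ has variance $\left(\begin{smallmatrix}1&q\\q&1\end{smallmatrix}\right)$ and is independent of the other coordinates of $T_zF$. For $j=1$, its covariance with $(F_i(0),F_i(z))$ is $q\sqrt t\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. By Gaussian regression, its variance given $F(0)=F(z)=0$ is then
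\[
\begin{pmatrix}1&(1-t)q\\(1-t)q&1\end{pmatrix}-\frac{tq^2}{1-q^2}\begin{pmatrix}1&q\\q&1\end{pmatrix}.
\]
These are the matrices of Definition~\ref{def XY}, which proves the formula for $\rho(z)$.

For large $\norm z$, we compare $T_zF$ with a standard Gaussian vector in $\J^2$, for which $\KR$ equals $\mu^2$. By \eqref{eq Sigma} and Lemma~\ref{lem comparison}, $\D(z)=O(e^{-\frac14\norm z^2})$. For bounded $\norm z$, note that $X(t)$ and $Y(t)$ have the same law. The Cauchy--Schwarz inequality and the Cauchy--Binet formula give
\[
\esp{\Jac(X(t))\Jac(Y(t))}\leq\esp{\Jac(X(t))^2}=r!\left(\binom{n-1}r+\binom{n-1}{r-1}\Bigl(1-\frac t{e^t-1}\Bigr)\right).
\]
This is bounded, and it is $O(t)$ if $r=n$. So $\rho(z)$ is $O(\norm z^{-r})$ if $r<n$ and $O(\norm z^{2-n})$ if $r=n$, hence $O(\norm z^{1-n})$ in both cases. This proves the bound on $\D$. The last assertion follows in polar coordinates.
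\end{proof}

\subsection{Asymptotics for the densities}

\begin{prop}
\label{prop densities}
For $d$ large, $(j_x,j_y)$ is non-degenerate for all $x\neq y$ in $M$. Moreover, uniformly in $x$, $y$ and $z$,
\begin{align}
\rho_d(x)&=\mu+O(\epsilon_d),\label{eq one point}\\
\rho_d(x,y)&=\rho_d(x)\rho_d(y)+O\bigl(d^{-\frac n2-1}\bigr)&&\text{if }y\notin\psi_x(B_d),\label{eq far}\\
\rho_d(x,y)&=\rho(z)\bigl(1+O(\epsilon_d)\bigr)&&\text{if }y=\psi_x(z),\ z\in B_d\setminus\{0\}.\label{eq near}
\end{align}
\end{prop}

\begin{proof}
Each line, with the corresponding non-degeneracy, is an application of Lemma~\ref{lem comparison}.

By Corollary~\ref{cor Bergman}(i) at $w=w'=0$, we have $\Var(j_x)=\Id+O(\epsilon_d)$. This gives \eqref{eq one point}.

Let $y\notin\psi_x(B_d)$, and let $\xi$ consist of independent copies of $j_x$ and $j_y$. Then $\Var(\xi)\geq\frac12\Id$ and $\KR(\xi)=\rho_d(x)\rho_d(y)=O(1)$. By Corollary~\ref{cor Bergman}(ii), the variance of $(j_x,j_y)$ is $\Var(\xi)+O(d^{-\frac n2-1})$. This gives \eqref{eq far}.

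Let $y=\psi_x(z)$ with $z\in B_d\setminus\{0\}$. By Corollary~\ref{cor Bergman}(i), Corollary~\ref{cor relative} applies to $G=f_x$ with $\epsilon=O(\epsilon_d)$. So $T_zf_x$ is non-degenerate and
\[
\KR(T_zf_x)=\rho(z)\bigl(1+O(\epsilon_d)\bigr).
\]
It remains to pass from the chart to $M$. Let $A:\R^n\to T_yM$ be the differential of $\exp_x$ at $z/\sqrt d$. Since the coordinates are normal,
\begin{equation}
\label{eq metric}
A^*A=\Id+O\bigl(\norm z^2/d\bigr)=\Id+O(\epsilon_d).
\end{equation}
In our isometric trivialization, $j_y=\bigl(f_x(z),\,D_zf_x\circ A^{-1}+\theta(f_x(z))\bigr)$, where the linear map $\theta$ comes from the connection form. Thus $(j_x,j_y)$ is an invertible linear image of $T_zf_x$, and the term $\theta(f_x(z))$ vanishes under the conditioning in \eqref{eq KR}. The determinant is monotone on non-negative symmetric matrices, so \eqref{eq metric} yields
\[
\Jac(LA^{-1})^2=\det\bigl(L(A^*A)^{-1}L^*\bigr)=\Jac(L)^2\bigl(1+O(\epsilon_d)\bigr)
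\]
uniformly in $L\in\mathcal M_{rn}(\R)$. Hence $\rho_d(x,y)=\KR(T_zf_x)(1+O(\epsilon_d))$, which gives \eqref{eq near}.
\end{proof}

\subsection{Conclusion of the proof}

Fix $x\in M$ and consider the rescaled inner integral of \eqref{eq variance}:
\[
Q_d(x)=d^{\frac n2}\int_{y\in M}\phi_2(y)\bigl(\rho_d(x,y)-\rho_d(x)\rho_d(y)\bigr)\rmes{M}.
\]
By \eqref{eq far}, the points $y\notin\psi_x(B_d)$ contribute $\Norm{\phi_2}_\infty O(d^{-1})$. For the other points we set $y=\psi_x(z)$. By \eqref{eq metric}, this turns $d^{\frac n2}\rmes{M}$ into $(1+O(\epsilon_d))\dx z$. Then \eqref{eq one point} and \eqref{eq near} give
\[
Q_d(x)=\int_{B_d}\phi_2(\psi_x(z))\,\D(z)\dx z+\Norm{\phi_2}_\infty O\!\left(d^{-1}+\epsilon_d\int_{B_d}\bigl(\rho(z)+\mu^2\bigr)\dx z\right).
\]
Since $\rho=\D+\mu^2$ and $\D$ is integrable, the last integral is $O((\ln d)^n)$.

Cutting the geodesic from $x$ to $\psi_x(z)$ into $\lceil\norm z\rceil$ equal arcs shows that
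\[
\norm{\phi_2(\psi_x(z))-\phi_2(x)}\leq(1+\norm z)\,\varpi_{\phi_2}\bigl(d^{-\frac12}\bigr).
\]
By Lemma~\ref{lem limit}, $(1+\norm z)\D(z)$ is integrable on $\R^n$, and the integral of $\norm\D$ outside $B_d$ is $O(d^{-1})$. Therefore, uniformly in $x$,
\[
Q_d(x)=\phi_2(x)\frac{\Vol(\Sph^{n-1})}{(2\pi)^r}\mathcal I_{n,r}+\Norm{\phi_2}_\infty O\bigl(\epsilon_d(\ln d)^n\bigr)+\varpi_{\phi_2}\bigl(d^{-\frac12}\bigr)\,O(1).
\]
The first term of \eqref{eq variance} is $d^{r-\frac n2}\int_M\phi_1Q_d\,\rmes{M}$. The second one appears only if $r=n$. In that case, by \eqref{eq one point}, it equals
\[
d^{r-\frac n2}\left(\mu\int_M\phi_1\phi_2\,\rmes{M}+\Norm{\phi_1}_\infty\Norm{\phi_2}_\infty O(\epsilon_d)\right).
\]
Adding the two terms gives \eqref{eq main} with $N_0=N+n$, and Theorem~\ref{thm main} is proved.\qed

\end{document}
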